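\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\calB}{{\mathcal{B}}}
\newcommand{\iop}{{\mathbf{i}}}
\newcommand{\LR}{{\mathrm{LR}}}
\newcommand{\asy}{{\mathrm{asy}}}
\DeclareMathOperator{\separate}{sep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A Short Proof of Sharp Velocity Bounds]{A Short Proof of the Sharp Velocity Decay Bounds for Multidimensional Periodic Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Schr\"odinger operators on $\bbZ^d$ with a non-degenerate periodic potential and a large coupling constant $\mu$. Abdul-Rahman, Fillman, Fischbacher, and Liu proved that the asymptotic and Lieb--Robinson velocities decay at the sharp rate $\mu^{-p_0+1}$, where $p_0$ is the smallest period. We give a short, self-contained proof of both results, with explicit constants. It takes place in position space and rests on one application of the contraction mapping principle, in a matrix norm whose weight grows with $\mu$.
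\end{abstract}

\maketitle

\section{Introduction}

A quantum particle in a periodic medium moves ballistically: its distance from the starting point grows in proportion to time. This is a theorem for continuum Schr\"odinger operators \cite{AK} and for their lattice analogues \cite{DLY,F21}. The speed of the motion is a more delicate matter. A strong potential forces the particle to tunnel between sites of equal energy, and one would like to know how much this slows it down.

For $\Delta+\mu V$ on $\bbZ$, with $V$ taking $p$ distinct values over a period of length $p$, Abdul-Rahman, Darras, Fischbacher, and Stolz \cite{ADFS} bounded the asymptotic velocity by $O(\mu^{-p+1})$ and the Lieb--Robinson velocity by $O(\mu^{-1})$. Abdul-Rahman, Fillman, Fischbacher, and Liu \cite{AFFL} then showed that in every dimension both velocities have exact order $\mu^{-p_0+1}$, with $p_0$ the smallest period. The related problem of the measure of the spectrum at large coupling is treated in \cite{Last,F25,Sab}, and slow transport for periodic quantum walks in \cite{AJO}.

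The proof in \cite{AFFL} passes to Floquet matrices, continues their eigenvalues and eigenvectors to complex quasimomenta, and expands them in Rayleigh--Schr\"odinger series. An induction expresses the coefficients as sums over paths in a graph, and a contour deformation produces the light cone. Two further results are imported: the Floquet formula for the group velocity, and the comparison of the two velocities from \cite{ADFS}.

In this work, we prove the theorems of \cite{AFFL} without Floquet theory, complex analysis, or perturbation series, and we import neither result. We conjugate $\Delta+\mu V$ to an operator $\mu V+K$ in which $K$ only connects sites that differ by a period. The conjugation is the fixed point of a quadratic map. The main observation is that this map is a contraction even when the $(m,n)$ entry of a matrix is given the weight $r^{|m-n|}$ with $r$ \emph{proportional to $\mu$}. The bound $\|K\|_r=O(\mu)$ then says that a hop of length $\ell$ has amplitude $O(\mu^{-\ell+1})$. Since $K$ has no hops shorter than $p_0$, this gives the upper bounds. The leading constants, and hence sharpness, come from a scalar recursion along a coordinate axis.

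The tools are classical. The fixed point equation is Bloch's equation for the wave operator \cite{Bloch}, and solving it by contraction is the method of similar operators, which goes back to Friedrichs \cite{Fried} and was developed by Baskakov; see \cite{BKU}. Exponentially weighted matrix norms were used to diagonalize lattice operators by P\"oschel \cite{Pos}, and a decay rate of order $\log\mu$ is familiar from the Combes--Thomas estimate \cite{CT}. McDonough, Lemm, and Lucas \cite{MLL} also obtain small Lieb--Robinson velocities by first conjugating the Hamiltonian, using Schrieffer--Wolff transformations in a many-body setting and without aiming at the sharp exponent. Our contribution is to show that one such conjugation, with the right weight, yields all of the sharp statements.

Section~\ref{sec:result} fixes notation and states the theorems. The conjugation is constructed in Section~\ref{sec:block}, and the theorems are deduced from it in Section~\ref{sec:proof}.

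\section{Setting and Main Results}\label{sec:result}

Write $|n|=|n_1|+\cdots+|n_d|$ for $n\in\bbZ^d$. Let $e_1,\ldots,e_d$ be the coordinate vectors of $\bbZ^d$ and $\{\delta_n\}$ the standard basis of $\ell^2(\bbZ^d)$. We study
\[
H_\mu=\Delta+\mu V,\qquad [\Delta\psi](n)=\sum_{|m-n|=1}\psi(m),\qquad \mu>0.
\]
Fix $p\in\bbN^d$, and put $p\bbZ^d=p_1\bbZ\oplus\cdots\oplus p_d\bbZ$ and $p_0=\min_j p_j$. Throughout, $V:\bbZ^d\to\bbR$ is \emph{$p$-periodic and non-degenerate}, which means that
\begin{equation}\label{eq:nondeg}
V(m)=V(n)\iff m-n\in p\bbZ^d.
\end{equation}
We let $s=\separate V>0$ be the smallest distance between two distinct values of $V$. (If $V$ is constant, any $s>0$ will do.)

The position operator is $X=(X_1,\ldots,X_d)$, where $[X_j\psi](n)=n_j\psi(n)$, and we write $X_j(t)=e^{\iop tH_\mu}X_je^{-\iop tH_\mu}$. The \emph{asymptotic velocities} of a state $\psi\in D(X)$ and of the operator are
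\[
v_\asy(H_\mu,\psi)=\limsup_{t\to\infty}\frac1t\|Xe^{-\iop tH_\mu}\psi\|,
\qquad
v_\asy(H_\mu)=\sup_{\substack{\psi\in D(X)\\ \|\psi\|=1}}v_\asy(H_\mu,\psi).
\]
Their leading terms involve the periodic, nowhere vanishing functions
\begin{equation}\label{eq:cj}
c_j(n)=\prod_{\ell=1}^{p_j-1}\frac{1}{V(n)-V(n+\ell e_j)},
\qquad
\kappa(n)=\Big(\sum_{j:\,p_j=p_0}c_j(n)^2\Big)^{1/2},
\end{equation}
where an empty product equals $1$. The first result is \cite[Theorem~2.1]{AFFL}, with the constants made explicit.

\begin{theorem}\label{t:asy}
Let $V$ be $p$-periodic and non-degenerate, and put $C=2p_0\max_n\kappa(n)$ and $c=\sqrt2\,p_0\,\kappa(0)$. Then $C,c>0$ and, as $\mu\to\infty$,
\begin{align}
v_\asy(H_\mu)&=C\mu^{-p_0+1}+O(\mu^{-p_0}),\label{eq:vasy}\\
v_\asy(H_\mu,\delta_0)&=c\mu^{-p_0+1}+O(\mu^{-p_0}).\label{eq:vdelta}
\end{align}
\end{theorem}

The direction-by-direction refinement in \cite{AFFL} also follows. For large $\mu$, the operators $X_j(t)/t$ converge strongly on $D(X)$ to a bounded operator $G_j$, and
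\begin{equation}\label{eq:Gnorm}
\|G_j\|=2p_j\max_n|c_j(n)|\,\mu^{-p_j+1}+O(\mu^{-p_j}).
\end{equation}

The second notion of speed is modeled on \cite{LR}. We call $v_\LR>0$ a \emph{Lieb--Robinson velocity} for $H_\mu$ if there are $M,\rho>0$ such that
\begin{equation}\label{eq:LRdef}
|\langle\delta_n,e^{-\iop tH_\mu}\delta_m\rangle|\le Me^{-\rho(|n-m|-v_\LR t)}
\qquad\text{for all }n,m\in\bbZ^d,\ t\ge0.
\end{equation}
The next result is \cite[Theorem~2.2]{AFFL}, again with explicit constants.

\begin{theorem}\label{t:LR}
Let $V$ be $p$-periodic and non-degenerate. Given any $\rho_0>0$, put
\[
\mu_0=\frac{10d\,e^{\rho_0}}{s},\qquad
C_1=\frac{3d\,e^{\rho_0p_0}}{\rho_0}\Big(\frac{10d}{s}\Big)^{p_0-1}.
\]
Then, for all $\mu\ge\mu_0$, $n,m\in\bbZ^d$, and $t\in\bbR$,
\begin{equation}\label{eq:LR}
|\langle\delta_n,e^{-\iop tH_\mu}\delta_m\rangle|\le 3e^{-\rho_0(|n-m|-C_1\mu^{-p_0+1}|t|)}.
\end{equation}
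Conversely, for all large $\mu$, every Lieb--Robinson velocity for $H_\mu$ satisfies $v_\LR\ge\frac c2\mu^{-p_0+1}$, with $c$ as in Theorem~\ref{t:asy}.
\end{theorem}

The threshold $\mu_0$ does not depend on $p$. It is smaller than the threshold $8d(1+\cosh 2\rho_0)/s$ of \cite{AFFL}, because $8+4e^{2\rho_0}>10e^{\rho_0}$. The proof of \eqref{eq:LR} also extends to non-periodic potentials and to other graphs; see Remark~\ref{rem:general}.

\section{Block Diagonalization in a Weighted Norm}\label{sec:block}

For $q\ge1$, let $\calB_q$ be the space of complex matrices $A=(A(m,n))_{m,n\in\bbZ^d}$ that are periodic, meaning $A(m+k,n+k)=A(m,n)$ for $k\in p\bbZ^d$, and satisfy
\[
\|A\|_q:=\sum_{k\in\bbZ^d}q^{|k|}\sup_{n\in\bbZ^d}|A(n+k,n)|<\infty.
\]
Since $q^{|k+k'|}\le q^{|k|}q^{|k'|}$, this is a Banach algebra, with $\|I\|_q=1$ and $\|\Delta\|_q=2dq$. Writing $\|\cdot\|$ for the operator norm on $\ell^2(\bbZ^d)$, we have
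\begin{equation}\label{eq:entry}
\|A\|\le\|A\|_1\le\|A\|_q,\qquad |A(m,n)|\le q^{-|m-n|}\|A\|_q.
\end{equation}
Moreover, for $1\le q\le r$,
\begin{equation}\label{eq:tail}
\|A\|_q\le(q/r)^{\ell}\|A\|_r\qquad\text{if }A(m,n)=0\text{ whenever }|m-n|<\ell.
\end{equation}

Define two linear operations on matrices by
\[
A^\flat(m,n)=\begin{cases}A(m,n)&\text{if }V(m)=V(n),\\0&\text{otherwise,}\end{cases}
\qquad
(JA)(m,n)=\begin{cases}0&\text{if }V(m)=V(n),\\ \dfrac{A(m,n)}{V(n)-V(m)}&\text{otherwise.}\end{cases}
\]
Both preserve periodicity, and one reads off from the entries that
\begin{equation}\label{eq:rules}
\|A^\flat\|_q\le\|A\|_q,\quad \|JA\|_q\le s^{-1}\|A\|_q,\quad
[JA,V]=A-A^\flat,\quad (AB^\flat)^\flat=A^\flat B^\flat.
\end{equation}
We call $A$ \emph{block diagonal} if $A=A^\flat$. By \eqref{eq:nondeg}, a block diagonal element of $\calB_1$ leaves each subspace $\ell^2(n+p\bbZ^d)$ invariant and acts on it as a convolution. Hence \emph{any two block diagonal elements of $\calB_1$ commute}.

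From now on, we tie the weight to the coupling by setting
\begin{equation}\label{eq:r}
r=\frac{s\mu}{10d},\qquad\text{so that}\qquad \|\Delta\|_r=2dr=\frac{s\mu}{5}.
\end{equation}

\begin{theorem}\label{t:block}
If $r\ge1$, there is a real matrix $U\in\calB_r$ with $U^\flat=I$ and $\|U-I\|_r\le\frac12$ such that
\begin{equation}\label{eq:conj}
H_\mu U=U(\mu V+K),\qquad\text{where }K=(\Delta U)^\flat.
\end{equation}
In particular, $U$ is invertible in $\calB_r$, and
\begin{equation}\label{eq:bounds}
\|U\|_r\le\tfrac32,\qquad\|U^{-1}\|_r\le2,\qquad\|K\|_r\le3dr.
\end{equation}
\end{theorem}

\begin{proof}
For real $Y\in\calB_r$ with $\|Y\|_r\le\frac12$, put
\[
K_Y=(\Delta+\Delta Y)^\flat,\qquad \Phi(Y)=\mu^{-1}J(\Delta+\Delta Y-YK_Y).
\]
Then $\Phi(Y)$ is real, $\|K_Y\|_r\le\frac32\|\Delta\|_r$, and $\|K_Y-K_{Y'}\|_r\le\|\Delta\|_r\|Y-Y'\|_r$. By \eqref{eq:rules} and \eqref{eq:r},
\[
\|\Phi(Y)\|_r\le\tfrac15\big(\tfrac32+\tfrac34\big)<\tfrac12,
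\qquad
\|\Phi(Y)-\Phi(Y')\|_r\le\tfrac15\big(1+\tfrac32+\tfrac12\big)\|Y-Y'\|_r=\tfrac35\|Y-Y'\|_r.
\]
So $\Phi$ has a fixed point $Y$. Set $U=I+Y$ and $K=K_Y$. Since $Y$ is in the range of $J$, we have $Y^\flat=0$, and therefore $(\Delta U-YK)^\flat=K-Y^\flat K=K$. Taking the commutator of $\mu Y=J(\Delta U-YK)$ with $V$ now gives
\begin{equation}\label{eq:bloch}
\mu[U,V]=\Delta U-YK-K=\Delta U-UK,
\end{equation}
which is \eqref{eq:conj}. The bound on $U^{-1}$ comes from the Neumann series.
\end{proof}

For sharpness we need the shortest hop of $K$ in each direction. Here and below, $O(\cdot)$ refers to $\mu\to\infty$, with constants depending only on $d$, $p$, and $s$.

\begin{coro}\label{c:hop}
For all $n\in\bbZ^d$ and $1\le j\le d$,
\[
K(n\pm p_je_j,n)=c_j(n)\mu^{-p_j+1}+O(\mu^{-p_j-1}).
\]
\end{coro}

\begin{proof}
Let $e=\pm e_j$ and $u_\ell=U(n+\ell e,n)$, so that $u_0=1$. Fix $\ell\ge1$ and put $m=n+\ell e$. Any site $k$ off the segment $\{n,n+e,\ldots,m\}$ satisfies $|m-k|+|k-n|\ge\ell+2$. Such sites therefore contribute at most $r^{-\ell-2}\|A\|_r\|B\|_r$ in total to the sum $(AB)(m,n)=\sum_kA(m,k)B(k,n)$. For both $\Delta U$ and $UK$, this contribution is $O(\mu^{-\ell-1})$.

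The only neighbor of $m$ on the segment is $m-e$, so
\begin{equation}\label{eq:DU}
(\Delta U)(m,n)=u_{\ell-1}+O(\mu^{-\ell-1}).
\end{equation}
If $\ell<p_j$, the only site of $n+p\bbZ^d$ on the segment is $n$, so
\[
(UK)(m,n)=u_\ell K(n,n)+O(\mu^{-\ell-1})=O(\mu^{-\ell-1}).
\]
Here we used $u_\ell=O(\mu^{-\ell})$ and $K(n,n)=\sum_{|k-n|=1}U(k,n)=O(\mu^{-1})$, both of which follow from \eqref{eq:entry}. The $(m,n)$ entry of \eqref{eq:bloch} thus reads
\[
\mu\big(V(n)-V(n+\ell e)\big)u_\ell=u_{\ell-1}+O(\mu^{-\ell-1}),\qquad 1\le\ell<p_j.
\]
Iterating from $u_0=1$ gives $u_{p_j-1}=c_j(n)\mu^{-p_j+1}+O(\mu^{-p_j-1})$. The sign of $e$ does not matter, since by periodicity it only reverses the order of the factors in \eqref{eq:cj}. As $K=(\Delta U)^\flat$, the claim now follows from \eqref{eq:DU} with $\ell=p_j$.
\end{proof}

\begin{remark}
Theorem~\ref{t:block} is an instance of the abstract scheme in \cite{BKU}; what matters here is the choice \eqref{eq:r}. The product $c_j(n)$ is the weight that \cite[Section~3]{AFFL} assigns to a straight loop.
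\end{remark}

\section{Proof of Main Results}\label{sec:proof}

Let $U$ and $K$ be as in Theorem~\ref{t:block}, and put $T=\mu V+K$. Then $T$ is block diagonal and
\begin{equation}\label{eq:evol}
e^{-\iop tH_\mu}=Ue^{-\iop tT}U^{-1}.
\end{equation}

\subsection{The Group Velocity}

In this subsection, assume $r\ge2$. For $A\in\calB_r$, let $[X_j,A]$ be the periodic matrix with entries $(m_j-n_j)A(m,n)$. Since $\ell r^{-\ell}$ is nonincreasing in $\ell\in\bbN$, we have for each $\ell\ge1$
\begin{equation}\label{eq:comm}
\|[X_j,A]\|_1\le\ell r^{-\ell}\|A\|_r\qquad\text{if }A(m,n)=0\text{ whenever }0<|m-n|<\ell.
\end{equation}
The case $\ell=1$ shows that $A\mapsto[X_j,A]$ is bounded from $\calB_r$ to $\calB_1$. This map obeys the Leibniz rule. For $\psi\in D(X)$, the identity $X_jA\psi=AX_j\psi+[X_j,A]\psi$ holds at each site, so $A$ preserves $D(X)$.

\begin{lemma}\label{l:G}
Put $G_j=-\iop U[X_j,K]U^{-1}$. Then $X_j(t)\psi/t\to G_j\psi$ as $t\to\infty$ for every $\psi\in D(X)$. Moreover, in operator norm,
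\begin{equation}\label{eq:GF}
G_j=\mu^{-p_j+1}F_j+O(\mu^{-p_j}),\qquad\text{where }
F_j\delta_n=-\iop p_jc_j(n)\big(\delta_{n+p_je_j}-\delta_{n-p_je_j}\big).
\end{equation}
\end{lemma}

\begin{proof}
The matrix $[X_j,T]=[X_j,K]$ is block diagonal, so it commutes with $T$. Applying the Leibniz rule to the exponential series gives $[X_j,e^{-\iop tT}]=-\iop te^{-\iop tT}[X_j,K]$. Hence, by \eqref{eq:evol},
\[
[X_j,e^{-\iop tH_\mu}]=te^{-\iop tH_\mu}G_j+[X_j,U]e^{-\iop tT}U^{-1}+Ue^{-\iop tT}[X_j,U^{-1}].
\]
The last two terms are bounded uniformly in $t$, because $\|e^{-\iop tT}\|\le\|U^{-1}\|\|U\|\le3$. Since $X_j(t)\psi=X_j\psi+e^{\iop tH_\mu}[X_j,e^{-\iop tH_\mu}]\psi$, the first claim follows.

A nonzero entry of $[X_j,K]$ requires $m-n\in p\bbZ^d$ and $m_j\ne n_j$, so either $m-n=\pm p_je_j$ or $|m-n|\ge p_j+1$. Entries of the first kind are given by Corollary~\ref{c:hop}. By \eqref{eq:comm} and \eqref{eq:bounds}, those of the second kind form an operator of norm $O(\mu^{-p_j})$. Thus $-\iop[X_j,K]=\mu^{-p_j+1}F_j+O(\mu^{-p_j})$. Finally, $U-I$ has zero diagonal, so \eqref{eq:tail} gives $U^{\pm1}=I+O(\mu^{-1})$ in operator norm, and \eqref{eq:GF} follows.
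\end{proof}

\subsection{Proofs of the Theorems}

\begin{proof}[Proof of Theorem~\ref{t:asy}]
Let $F\psi=(F_j\psi)_{j:\,p_j=p_0}$; this operator does not depend on $\mu$. By Lemma~\ref{l:G},
\[
v_\asy(H_\mu,\psi)=\|(G_1\psi,\ldots,G_d\psi)\|=\mu^{-p_0+1}\|F\psi\|+O(\mu^{-p_0}),
\]
uniformly over unit vectors $\psi\in D(X)$. Taking $\psi=\delta_0$ proves \eqref{eq:vdelta}, with $c=\|F\delta_0\|=\sqrt2\,p_0\kappa(0)>0$. Taking the supremum over $\psi$ proves \eqref{eq:vasy}, with $C=\|F\|\ge c$.

To evaluate $\|F\|$, note that on $\ell^2(n+p\bbZ^d)\cong\ell^2(\bbZ^d)$ the operator $F_j$ is the Fourier multiplier $2p_jc_j(n)\sin\theta_j$. So $\|F\|=2p_0\max_n\kappa(n)$ and $\|F_j\|=2p_j\max_n|c_j(n)|$. The latter also gives \eqref{eq:Gnorm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:LR}]
\textbf{Upper Bound.} Put $q=e^{\rho_0}$, so that $\mu\ge\mu_0$ means $r\ge q$. Write $T=T_0+T_1$, where $T_0$ is the diagonal of $T$. The matrix $T_1$ consists of the off-diagonal entries of $K$, and these vanish for $|m-n|<p_0$. By \eqref{eq:tail} and \eqref{eq:bounds},
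\[
\|T_1\|_q\le(q/r)^{p_0}\,3dr=\rho_0C_1\mu^{-p_0+1}.
\]
Since $T_0$ is real and diagonal, $\|e^{-\iop tT_0}\|_q=1$. Since $T_0$ and $T_1$ are block diagonal, they commute. Therefore
\[
\|e^{-\iop tH_\mu}\|_q=\|Ue^{-\iop tT_0}e^{-\iop tT_1}U^{-1}\|_q\le3e^{|t|\|T_1\|_q},
\]
and \eqref{eq:LR} follows from \eqref{eq:entry}.

\medskip
\noindent\textbf{Lower Bound.} We show that $v_\LR\ge v_\asy(H_\mu,\delta_0)$, a fact noted for $d=1$ in \cite[Theorem~A.1]{ADFS}. Assume \eqref{eq:LRdef} and let $w>v_\LR$. Use unitarity on the sites with $|n|\le wt$, and \eqref{eq:LRdef} on the others, to get
\[
\|Xe^{-\iop tH_\mu}\delta_0\|^2\le w^2t^2+M^2\sum_{n\in\bbZ^d}|n|^2e^{-2\rho(1-v_\LR/w)|n|}.
\]
The series converges and does not depend on $t$, so $v_\asy(H_\mu,\delta_0)\le w$. Letting $w\downarrow v_\LR$ and using \eqref{eq:vdelta} completes the proof.
\end{proof}

\begin{remark}\label{rem:general}
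The upper bound does not need periodicity. Suppose $V$ is real and bounded, its distinct values differ by at least $s$, and distinct sites with equal values are at distance at least $L$. Then \eqref{eq:LR} holds with $L$ in place of $p_0$. Indeed, drop periodicity from the definition of $\calB_q$. The proof of Theorem~\ref{t:block} is unchanged. Although $T_0$ and $T_1$ need no longer commute, the Dyson series about $T_0$ still gives $\|e^{-\iop tT}\|_q\le e^{|t|\|T_1\|_q}$. The same argument applies on any graph of bounded degree, if $2d$ is replaced by the maximal degree and $\|A\|_q$ by the supremum of the row and column sums of $q^{\operatorname{dist}(m,n)}|A(m,n)|$.
\end{remark}

\end{document}
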